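\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ka}{\kappa}
\newcommand{\ratmap}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
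\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\begin{document}
\title[Sharp Effective Inequalities on Subvarieties]{Sharp Effective Inequalities for Kodaira-Iitaka Dimension on Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper asks which power of a line bundle is needed before its Kodaira-Iitaka dimension can be detected on a subvariety. Let $X$ be a complete normal variety, $Y\subset X$ a normal prime divisor and $\sL$ an invertible sheaf on $X$. T.~Kopp proved in \cite[Theorem 0.1]{Kopp2} that there are integers $n_1>0$, $n_2\geq0$ with
\begin{equation}\label{kopp}
\ka(X,\sL)-1\leq\ka(Y,\sL^{n_1}(-n_2Y)|_Y),
\end{equation}
and that $n_1\gg n_2$ is possible when $Y$ is not in the stable base locus of $\sL$. His integers come from a sequence of blow-ups depending on $Y$, and he gives no estimate for them. We will find an optimal value of $n_1$ which is independent of $Y$. For this value the required sections already exist, without passing to further powers, and they extend to $X$. We work over an algebraically closed field of any characteristic.

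Section \ref{prelim} sets up the following notation. Write $\iota(X,\sL)$ for the dimension of the image of $X$ under the single linear system $|\sL|$, so that $\iota(X,\sL)\leq\ka(X,\sL)$. Let $n=\dim X$ and suppose that $\ka=\ka(X,\sL)\geq1$. Choose $a>0$ with $\iota(X,\sL^a)=\ka$, and let $\varphi:X\ratmap\PP^M$ be the map given by $|\sL^a|$. To measure degrees, choose a generically finite rational map $\psi:X\ratmap\PP^N$, for instance a projective embedding. Put
\[
D=(\ell^{\ka-1}\cdot h^{n-\ka+1}\cdot\Gamma),
\]
where $\Gamma\subset\PP^M\times\PP^N$ is the closure of the image of $(\varphi,\psi)$ and $\ell,h$ are the two hyperplane classes. Suppose that $\psi$ is the embedding given by a very ample divisor $H$. If $\sL$ is globally generated, we can take $a=1$, and then
\[
D=(\sL^{\ka-1}\cdot H^{n-\ka+1}).
\]
For arbitrary $\sL$ we have $D\leq\delta^{\ka-1}\deg X$ whenever $\delta H-a\sL$ is pseudo-effective.

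Our main result, proved in section \ref{subvar}, is the following.

\begin{thm}\label{intro main}
Let $Y\subset X$ be any prime divisor which is not contracted by $\psi$, and let $n_1\geq aD$ be a multiple of $a$. There is an integer $n_2\geq0$ with the following properties.
\begin{enumerate}
\item The restrictions to $Y$ of the global sections of $\sL^{n_1}(-n_2Y)$ define a rational map whose image has dimension at least $\ka-1$. In particular, if $Y$ is normal,
\[
\ka(X,\sL)-1\leq\iota(Y,\sL^{n_1}(-n_2Y)|_Y)\leq\ka(Y,\sL^{n_1}(-n_2Y)|_Y).
\]
\item Suppose that $\psi$ is an immersion near the generic point of $Y$. In characteristic $0$, the map defined on $Y$ by the global sections of any other $\sL^m(-jY)$ factors rationally through the map in \textup{(1)}. In positive characteristic this holds up to a purely inseparable extension.
\item If $Y$ is not a fixed component of $|\sL^a|$, the same $n_2$ serves for all $n_1$.
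\end{enumerate}
\end{thm}

This contains Kopp's theorem. Indeed, $\psi$ can be obtained by embedding an affine open set which meets $Y$, the integer $a$ can be replaced by any multiple, and \eqref{kopp} is immediate when $\ka(X,\sL)\leq0$. The bound $aD$ cannot be lowered.

\begin{thm}\label{intro sharp}
For all $\ka\geq3$, $D\geq2$, $a\geq1$ and $n\geq\ka+3$ there are $X,Y,\sL,\psi$ as in Theorem \ref{intro main}\textup{(2)}, with these invariants and with $X$ and $Y$ smooth and projective, such that
\[
\iota(Y,\sL^{n_1}(-n_2Y)|_Y)<\ka-1\quad\text{for all }0<n_1<aD\text{ and all }n_2\geq 0.
\]
For $a=1$ there are such examples for every $n\geq\ka$, and in them even \eqref{kopp} fails for all $n_1<D$. For $a=1$ and $n=\ka$ the map $\psi$ can be taken to be a closed embedding.
\end{thm}

Thus $aD$ is the optimal bound in Theorem \ref{intro main}, and for $a=1$ it is also optimal for the weaker inequality \eqref{kopp}. For $a>1$ we show only that the optimal bound for \eqref{kopp} lies between $aD-a+1$ and $aD$. One might hope for a bound depending only on numerical invariants and not on $a$. Example \ref{exam a} shows that there is none.

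The same value of $n_1$ works in every codimension.

\begin{thm}\label{intro subvar}
Suppose that $X$ is smooth and $\psi$ is an embedding. Let $A\subset X$ be a smooth closed subvariety of codimension $c$. Let $\sQ_1,\dots,\sQ_c$ be the double duals of the quotients in a filtration of $\sN^*_{A|X}$ with torsion-free quotients of rank one. For every multiple $n_1\geq aD$ of $a$ there are integers $\beta_i\geq0$ such that
\[
\ka(X,\sL)-c\leq\iota(A,\sL^{n_1}|_A\otimes\sQ_1^{\beta_1}\otimes\dots\otimes\sQ_c^{\beta_c}).
\]
If $\sN_{A|X}$ is generically generated by global sections, then
\[
\ka(X,\sL)\leq\iota(A,\sL^{n_1}|_A)+c.
\]
\end{thm}

The bound for the first inequality is attained for every $c$. In section \ref{pairs} we apply the method to Kopp's inequality $\ka(X,\sL)\leq\ka(A,\sL|_A)+\ka(B,\sL|_B)$ for two moving subvarieties \cite[Theorem 0.3]{Kopp2}. We make it effective, remove the assumption of characteristic $0$, and answer a question raised at the end of \cite{Kopp2}.

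These inequalities descend from Iitaka's easy addition theorem. T.~Peternell, M.~Schneider and A.J.~Sommese extended that theorem from fibers to subvarieties with $\mathbb{Q}$-effective normal sheaf \cite[Theorems 4.1 and 4.2]{PSS}, and Kopp recovered their result from \eqref{kopp} in \cite{Kopp1,Kopp2}. The last statement of Theorem \ref{intro subvar} is a version, for generically generated normal bundles, in which the power of $\sL$ does not depend on $A$. For big $\sL$, the growth of the linear series cut out on $Y$ by the sheaves $\sL^m(-jY)$ is described by the slices of Okounkov bodies \cite[\S4]{LM}; see \cite{KK} for the bodies of arbitrary graded series. All of these results are asymptotic. Effective results on the Iitaka fibration of the canonical bundle, such as \cite{BZ} and the recent preprint \cite{OAI}, bound our integer $a$, and can be combined with the theorems above.

Our tool is the Chow form \cite{CW} of the generic fiber of $\varphi$. The idea that Chow forms make a map equidimensional is classical, and is the cycle-theoretic counterpart of flattening \cite{RG}. Their degrees in the parameters are well understood in elimination theory \cite{DKS,DaKaSc}. For a birational self-map of $\PP^n$, that computation is the bound $\delta^{n-1}$ on the degree of the inverse, attributed to Gabber in \cite{BCW}. What we add is that the coefficients of the Chow form give one linear system on $X$ whose leading terms are large enough along every subvariety at once.

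\section{Preliminary Discussion of Linear Systems and Eliminants}\label{prelim}
\subsection{The Iitaka Field and the Mixed Degree}\ \\
\indent
A variety is an integral separated scheme of finite type over a field $k$. In this section and in Proposition \ref{reduction}, $k$ may be any infinite field. Everywhere else it is algebraically closed. On a normal variety we allow $\sL$ to be a rank one reflexive sheaf. Tensor products, and restrictions to normal subvarieties, are always replaced by their double duals.

\begin{defn}[Image Dimension]
For a non-zero space $W$ of rational sections of a rank one sheaf on $X$, let $k(W)\subset k(X)$ be the field generated by the ratios of its elements. Put $\iota(W):=\trdeg_k k(W)$ and $\iota(0):=-\infty$. Let
\[
\iota(X,\sL):=\iota(H^0(X,\sL)),\qquad \ka(X,\sL):=\max_{m>0}\iota(X,\sL^m).
\]
\end{defn}

If $W$ is finite dimensional, $\iota(W)$ is the dimension of the image of the associated rational map $\varphi_W$. We write $W^m$ for the span of the products of $m$ elements of $W$. The next fact is standard.

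\begin{prop}\label{iitaka field}
Let $X$ be normal and let $V\subset H^0(X,\sL^a)$ satisfy $\iota(V)=\ka(X,\sL)\geq0$. The algebraic closure $K_0$ of $k(V)$ in $k(X)$ is the set of all ratios of two sections of a common positive power of $\sL$.
\end{prop}
\begin{proof}
If a ratio of two sections of $\sL^m$ were transcendental over $k(V)$, we would have $\iota(X,\sL^{a+m})>\iota(V)$. Conversely, any $f\in K_0$ satisfies an equation $g_0f^e+\dots+g_e=0$ with all $g_i\in V^m$ for some $m>0$ and $g_0\neq0$. In a local trivialization $g_0f$ is then integral over $\sO_X$. By normality it is a section of $\sL^{am}$.
\end{proof}

We call $K_0$ the \textit{Iitaka field} of $\sL$.

\begin{defn}[Mixed Degree]\label{mixed}
Let $X$ be a variety of dimension $n$, let $V$ be a finite dimensional space of sections with $\ka:=\iota(V)\geq1$, and let $\psi:X\ratmap\PP^N$ have $n$-dimensional image. Let $\Gamma\subset\PP^M\times\PP^N$ be the closure of the image of $(\varphi_V,\psi)$, and let $\ell,h$ be the hyperplane classes. Put
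\[
D(V,\psi):=(\ell^{\ka-1}\cdot h^{n-\ka+1}\cdot\Gamma).
\]
\end{defn}

\begin{prop}\label{D bound}
Suppose that $\psi$ is a closed embedding with hyperplane class $H$, and that $V\subset H^0(X,\sL^a)$ with $\sL$ invertible. If $P$ is a nef class and $P-a\sL$ is pseudo-effective, then
\[
D(V,\psi)\leq(P^{\ka-1}\cdot H^{n-\ka+1}).
\]
If $V$ has no base points, equality holds for $P=a\sL$.
\end{prop}
\begin{proof}
The projection $p:\Gamma\to X$ is birational, and $p^*(a\sL)-\ell$ is the class of an effective Cartier divisor, which is zero if $V$ has no base points. So $p^*P-\ell$ has non-negative intersection with any product of $n-1$ nef classes. Now replace the factors $\ell$ by $p^*P$ one at a time.
\end{proof}

\subsection{Eliminants}\ \\
\indent
Fix $0\leq r<N$. Let $U=(\PP^{N*})^{r+1}$ be the space of tuples $u=(u_0,\dots,u_r)$ of hyperplanes $\sum_ju_{ij}x_j=0$ in $\PP^N$, and let $\Lambda_u$ be the intersection of these hyperplanes. A \textit{form} will mean a polynomial in the $u_{ij}$ which is homogeneous in each group $u_i$. For a field $F$ and a closed subset $Z\subset\PP^N_F$, put
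\[
I(Z)=\{(x,u)\in Z\times U: x\in\Lambda_u\},
\]
and let $\Ch(Z)\subset U_F$ be its image, a closed set. Note that $I(Z)$ is a Zariski locally trivial bundle over $Z$ with fiber $(\PP^{N-1})^{r+1}$. It is therefore integral when $Z$ is.

Let $K$ be a field and $\xi\in\PP^N(K)$. We say that a form $G\in K[u]$ \textit{annihilates} $\xi$ if it vanishes on the subvariety $\{u:\xi\in\Lambda_u\}$ of $U_K$. When $\xi=(1:\xi_1:\dots:\xi_N)$, this means that $G$ becomes the zero polynomial under the substitution
\begin{equation}\label{subst}
u_{i0}=-\sum_{j\geq1}u_{ij}\xi_j\qquad(0\leq i\leq r).
\end{equation}

\begin{lem}\label{chow}
Let $Z\subset\PP^N_F$ be closed.
\begin{enumerate}
\item If $\dim Z>r$, then $\Ch(Z)=U_F$. If $Z$ is irreducible of dimension $r$, then $\Ch(Z)$ is an irreducible hypersurface.
\item If $F$ is algebraically closed and $\dim Z\leq r$, then a point $x$ lies in $Z$ if and only if every $u$ with $x\in\Lambda_u$ lies in $\Ch(Z)$.
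\item If $F\subset K$ and $Z$ is the closure in $\PP^N_F$ of $\xi\in\PP^N(K)$, then a form in $F[u]$ vanishes on $\Ch(Z)$ if and only if it annihilates $\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
The dimension statements in (1) are the classical ones of \cite{CW} and may be checked over $\overline F$. Irreducibility follows from that of $I(Z)$. For (2), if $x\notin Z$, the hyperplanes through $x$ have no base point on $Z$, so $r+1$ general ones have no common point on $Z$. Statement (3) holds because the generic fiber of $I(Z)\to Z$ is dense in $I(Z)$.
\end{proof}

When $Z$ is irreducible of dimension $r$, an irreducible equation of $\Ch(Z)$ in $F[u]$ is called the \textit{eliminant} of $Z$. The following degree computation is of a familiar kind (compare \cite[\S1.3]{DKS}), and we include the proof.

\begin{prop}\label{resultant}
Let $X,V,\psi$ be as in Definition \ref{mixed}. Put $D=D(V,\psi)$, $r=n-\ka$ and $K=k(X)$, and let $\xi\in\PP^N(K)$ be the point given by $\psi$. There is a non-zero form $R(u)$ with coefficients in $V^D$ which annihilates $\xi$.
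\end{prop}

Here sections are viewed as elements of $K$ by means of a local trivialization.

\begin{proof}
By Noether normalization there are $s_0,\dots,s_\ka\in V$ which define a finite linear projection from the closure of $\varphi_V(X)$ onto $\PP^\ka$. Let $I\subset\Gamma\times U$ be defined by the $r+1$ equations $u_i(x)=0$, where $x$ is the coordinate on $\PP^N$. It is a $(\PP^{N-1})^{r+1}$-bundle over $\Gamma$, so it is integral of dimension
\[
n+(r+1)(N-1)=\dim(\PP^\ka\times U)-1.
\]
Its class is $\prod_i(h+g_i)\cdot[\Gamma\times U]$, where $g_i$ is the hyperplane class of the $i$th factor of $U$.

Consider the morphism $q:I\to\PP^\ka\times U$. The image of $\Gamma$ in $\PP^\ka\times\PP^N$ has dimension $n$, so its generic fiber $Z$ over $\PP^\ka$ is irreducible of dimension $r$. The generic fiber of $q(I)$ over $\PP^\ka$ is the hypersurface $\Ch(Z)$. Hence $q$ is generically finite onto its image, and $q_*[I]$ is a non-zero effective divisor on $\PP^\ka\times U$. Let $\widetilde R(z;u)$ be its equation. By the projection formula,
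\[
\deg_z\widetilde R=\Big(\ell^{\ka-1}\cdot\prod_{i=0}^r g_i^N\cdot\prod_{i=0}^r(h+g_i)\cdot[\Gamma\times U]\Big)=(\ell^{\ka-1}\cdot h^{r+1}\cdot\Gamma)=D.
\]
Put $R(u)=\widetilde R(s_0,\dots,s_\ka;u)$. This is non-zero because $s_1/s_0,\dots,s_\ka/s_0$ are algebraically independent. It annihilates $\xi$ because $\widetilde R$ vanishes on $q(I)$.
\end{proof}

\section{Effective Inequalities on a Subvariety}\label{subvar}
\subsection{Eliminants and Valuations}\ \\
\indent
Let $v$ be a valuation of a field $K\supset k$. It may have any rank, and it need not be trivial on $k$. Let $k_v\subset K_v$ be the residue fields. Given a non-zero form $G\in K[u]$, divide it by a coefficient of least value and reduce. The result is a non-zero form $\overline G\in K_v[u]$. Let $F_v(G)$ be the field generated over $k_v$ by the coefficients of $\overline G$. This field does not depend on the coefficient chosen, and it is unchanged if $G$ is multiplied by an element of $K^*$.

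In the same way a point $\xi\in\PP^N(K)$ has a reduction $\overline\xi\in\PP^N(K_v)$.

\begin{prop}\label{reduction}
If a non-zero form $G$ annihilates $\xi$, then
\[
\trdeg_{k_v}F_v(G)\geq\trdeg_{k_v}k_v(\overline\xi)-r.
\]
\end{prop}
\begin{proof}
After permuting coordinates we may write $\xi=(1:\xi_1:\dots:\xi_N)$ with $v(\xi_j)\geq0$. Scale $G$ as above. Its vanishing under \eqref{subst} is then a polynomial identity over the valuation ring, and reducing this identity shows that $\overline G$ annihilates $\overline\xi$.

Let $F=F_v(G)$ and let $Z$ be the closure of $\overline\xi$ in $\PP^N_F$. By Lemma \ref{chow}(3), the non-zero form $\overline G\in F[u]$ vanishes on $\Ch(Z)$. By Lemma \ref{chow}(1),
\[
\trdeg_F F(\overline\xi)=\dim Z\leq r.
\]
The proposition follows from the additivity of transcendence degree.
\end{proof}

Applied to the trivial valuation and the form $R$ of Proposition \ref{resultant}, this shows that the ratios of the coefficients of $R$ are not all constant. Thus $D(V,\psi)\geq1$.

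Until the end of subsection \ref{codim} we fix the following data:
\begin{itemize}
\item a normal variety $X$ of dimension $n$, not necessarily complete, with function field $K$;
\item a rank one reflexive sheaf $\sL$ with $\ka=\ka(X,\sL)\geq1$ and Iitaka field $K_0$;
\item a finite dimensional subspace $V\subset H^0(X,\sL^a)$ with $\iota(V)=\ka$;
\item a generically finite map $\psi:X\ratmap\PP^N$, giving a point $\xi\in\PP^N(K)$.
\end{itemize}
Put $D=D(V,\psi)$ and $r=n-\ka$. The closure $Z_0$ of $\xi$ in $\PP^N_{K_0}$ has dimension $\trdeg_{K_0}K_0(\xi)=r$. Let $R'\in K_0[u]$ be its eliminant.

\begin{prop}\label{universal}
There is a non-zero rational section $g$ of $\sL^{aD}$ and a form $R''\in K_0[u]$ with the following properties. The span $C$ of the products $g\rho'\rho''$, where $\rho'$ is a coefficient of $R'$ and $\rho''$ is a coefficient of $R''$, is a non-zero subspace of $H^0(X,\sL^{aD})$. Moreover, let $v$ be a valuation of $K$ which is trivial on $k$, and let $w_0\in C$ have least value. Then the residues of the ratios $w/w_0$, $w\in C$, generate a field containing $F_v(R')$.
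\end{prop}
\begin{proof}
Let $R$ be the form of Proposition \ref{resultant} and let $g$ be a non-zero element of $V^D$. Then $R/g$ lies in $K_0[u]$ and annihilates $\xi$. By Lemma \ref{chow}(3) it is divisible by $R'$, so we may write $R=gR'R''$. For each prime divisor $P$ on $X$, Gauss's lemma gives
\[
\min_{\rho',\rho''}\ord_P(g\rho'\rho'')=\min\{\ord_P\rho:\rho\text{ a coefficient of }R\}\geq0.
\]
Since $X$ is normal, all the products are global sections.

The field in the last statement does not depend on the choice of $w_0$. Choose coefficients $\rho'_0$ and $\rho''_0$ of least value and take $w_0=g\rho'_0\rho''_0$. The ratios $w/w_0$ then include every $\rho'/\rho'_0$.
\end{proof}

We next compare $F_v(R')$ with the whole residue field of $v$ on $K_0$.

\begin{prop}\label{birational}
Let $Y\subset X$ be a prime divisor, let $v=\ord_Y$, and let $F_Y\subset k(Y)$ be the residue field of $v|_{K_0}$. If $\psi$ is an immersion on an open set $X^\circ$ which meets $Y$, then $F_Y$ is a purely inseparable extension of $F_v(R')$.
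\end{prop}
\begin{proof}
Regard $R'$ as a $K_0$-point of the projective space of forms of its multidegree, and let $B_1$ be the closure of this point over $k$. Proposition \ref{reduction} for the trivial valuation shows that $\dim B_1=\ka$. So $K_0$ is finite over $k(B_1)$. Let $\nu:B\to B_1$ be the normalization of $B_1$ in $K_0$, and let $f:X\ratmap B$ be the map given by $K_0\subset K$. Let $\sZ\subset B\times\PP^N$ be the closure of the image of $(f,\psi)$. Its generic fiber over $B$ is $Z_0$.

Let $\sR\subset B\times U$ be the hypersurface whose fiber over $b$ is the zero set of the non-zero form $\nu(b)$. All of these fibers have codimension one in $U$, so every component of $\sR$ dominates $B$. The generic fiber is $\Ch(Z_0)$, so $\sR$ is irreducible. The image in $B\times U$ of
\[
\{(b,x,u)\in\sZ\times U:x\in\Lambda_u\}
\]
is closed and irreducible, and has the same generic fiber. It therefore equals $\sR$. Thus $\Ch(\sZ_b)=\sR_b\neq U$ for every closed point $b$. By Lemma \ref{chow}(1) and (2), $\dim\sZ_b\leq r$, and the set $\sZ_b$ depends only on $\nu(b)$.

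Since $X$ is normal and $B$ is projective, we may shrink $X^\circ$ so that $f$ is defined on it and it still meets $Y$. Identify $X^\circ$ with its image under $\psi$. Then $\sZ\cap(B\times X^\circ)$ is the graph of $f$. If $y,y'\in X^\circ$ are closed points with $\nu(f(y))=\nu(f(y'))$, then
\[
y\in\sZ_{f(y)}=\sZ_{f(y')},
\]
and so $f(y)=f(y')$. Hence $\nu$ is injective on the closed points of $f(X^\circ)$.

Let $E$ be the closure of $f(Y\cap X^\circ)$. The fibers of $f$ on $X^\circ$ have dimension at most $r$, so $\dim E\geq n-1-r=\ka-1$. As $B$ is normal, $\sO_{B,E}$ is a valuation ring of $K_0$, possibly $K_0$ itself. It is dominated by $\sO_{X,Y}\cap K_0$, so the two rings are equal and $k(E)=F_Y$. The map $\nu\circ f$ is given by the coefficients of $R'$, so $k(\nu(E))=F_v(R')$. Finally, the finite morphism $E\to\nu(E)$ is injective on a dense open set. Its field extension is therefore purely inseparable.
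\end{proof}

\subsection{The Effective Inequality on a Prime Divisor}\ \\
\indent
For a prime divisor $Y\subset X$ and integers $m>0$, $j\geq0$, put
\[
V_Y(m,j):=H^0(X,\sL^m(-jY))\,/\,H^0(X,\sL^m(-(j+1)Y)).
\]
This is a subspace of the fiber of $\sL^m(-jY)$ at the generic point of $Y$. If $Y$ is normal, it is a subspace of $H^0(Y,\sL^m(-jY)|_Y)$. By Proposition \ref{iitaka field}, the field $F_Y$ is the union of the fields $k(V_Y(m,j))$.

\begin{thm}\label{main div}
Let $Y\subset X$ be a prime divisor with $\dim\psi(Y)=n-1$, and let $n_1\geq aD$ be a multiple of $a$. There is an integer $n_2\geq0$ such that:
\begin{enumerate}
\item $\iota(V_Y(n_1,n_2))\geq\ka-1$;
\item if $\psi$ is an immersion near the generic point of $Y$, then $F_Y$ is purely inseparable over $k(V_Y(n_1,n_2))$, and so the two fields are equal in characteristic $0$.
\end{enumerate}
If some section of $\sL^a$ does not vanish on $Y$, then $n_2$ can be chosen independently of $n_1$.
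\end{thm}
\begin{proof}
Choose a non-zero section $s$ of $\sL^a$, not vanishing on $Y$ if possible. Let $C$ be the space of Proposition \ref{universal}, and put
\begin{equation}\label{W}
W=s^{\,n_1/a-D}\cdot C\subset H^0(X,\sL^{n_1}).
\end{equation}
Let $n_2$ be the least value of $v=\ord_Y$ on $W$. If $v(s)=0$, this does not depend on $n_1$. By Proposition \ref{universal}, applied to the image of $W$ in $V_Y(n_1,n_2)$,
\[
F_v(R')\subset k(V_Y(n_1,n_2))\subset F_Y.
\]
The reduction $\overline\xi$ is the point given by $\psi|_Y$, so $\trdeg_k k(\overline\xi)=n-1$. Proposition \ref{reduction} gives
\[
\trdeg_kF_v(R')\geq n-1-r=\ka-1,
\]
which proves (1). Statement (2) follows from Proposition \ref{birational}.
\end{proof}

Theorem \ref{intro main} is the case where $X$ is complete and $V=H^0(X,\sL^a)$. We can also describe the range of admissible ratios $n_2/n_1$. For big $\sL$, part (2) below is the kind of information given by the slices in \cite[\S4]{LM}.

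\begin{cor}\label{range}
Let $Y$ be as in Theorem \ref{main div}. Let $\sigma$ and $\tau$ be the infimum and supremum of $j/m$ over the pairs with $V_Y(m,j)\neq0$.
\begin{enumerate}
\item If $\sigma=\tau$, then $a\sigma$ is an integer and $\iota(V_Y(a,a\sigma))=\ka$.
\item If $\sigma<\tau$, then for every rational $t\in(\sigma,\tau)$,
\[
\max_{j/m=t}\iota(V_Y(m,j))=\ka-1.
\]
\item Suppose that $\sL$ is invertible, $Y$ is Cartier, and some section of $\sL^a$ does not vanish on $Y$. Then for every integer $n_1\geq aD$, inequality \eqref{kopp} holds with $n_2=0$ or $n_2=1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{iitaka field}, $\sigma=\tau$ if and only if $\ord_Y$ is trivial on $K_0$. In that case every non-zero element of $V$ has order $a\sigma$, and $k(V)$ embeds in $k(Y)$. This gives (1).

If $\ord_Y$ is not trivial on $K_0$, then $\trdeg_kF_Y\leq\ka-1$, which is the upper bound in (2). Theorem \ref{main div} gives $j_0$ with $\iota(V_Y(aD,j_0))\geq\ka-1$. Put $t_0=j_0/(aD)$. If $t\neq t_0$, choose $(m',j')$ with $V_Y(m',j')\neq0$ such that $t$ lies strictly between $t_0$ and $j'/m'$. For suitable positive integers $p$ and $q$, the pair $(m,j)=p(aD,j_0)+q(m',j')$ has $j/m=t$. Since
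\[
V_Y(aD,j_0)^p\cdot V_Y(m',j')^q\subset V_Y(m,j),
\]
we obtain the lower bound.

For (3), take $n_2=0$ if $j_0=0$. Otherwise $\sigma=0<1/n_1\leq t_0\leq\tau$. Then some $(m,j)$ with $j/m=1/n_1$ has $\iota(V_Y(m,j))\geq\ka-1$, and $V_Y(m,j)$ consists of sections of the $j$th power of $\sL^{n_1}(-Y)|_Y$.
\end{proof}

\subsection{Subvarieties of Higher Codimension}\label{codim}\ \\
\indent
Let $A\subset X$ be a normal closed subvariety of codimension $c$ with $\codim_A(A\cap\Sing X)\geq2$. Assume that $\psi$ is defined at the generic point of $A$ and that $\dim\psi(A)=\dim A$. Blowing up $A$ would make $D$ depend on $A$. We avoid this by using a valuation of higher rank.

\begin{thm}\label{main subvar}
Let $0=\sF_0\subset\dots\subset\sF_c=\sN^*_{A|X}$ be a filtration with torsion-free quotients of rank one, and put $\sQ_i=(\sF_i/\sF_{i-1})^{**}$. For every multiple $n_1\geq aD$ of $a$ there are integers $\beta_i\geq0$ such that
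\[
\ka-c\leq\iota(A,\sL^{n_1}|_A\otimes\sQ_1^{\beta_1}\otimes\dots\otimes\sQ_c^{\beta_c}).
\]
\end{thm}
\begin{proof}
Let $A^\circ\subset A$ be the open set where $A$ and $X$ are smooth and the quotients $\sF_i/\sF_{i-1}$ are invertible. Its complement has codimension at least $2$, so it suffices to produce sections on $A^\circ$.

Locally on $A^\circ$, choose a frame $e_1,\dots,e_c$ of $\sN^*_{A|X}$ such that $e_1,\dots,e_i$ span $\sF_i$. Order the monomials $e^\beta$ of each degree $j$ lexicographically, with $e_c>\dots>e_1$. A change of such frames multiplies $e^\beta$ by a unit and adds smaller monomials. Hence the monomials which are at most $e^\beta$ span a well defined subbundle $\sE_\beta\subset\Sym^j\sN^*_{A|X}$ on $A^\circ$, and the coefficient of $e^\beta$ gives a map
\[
\sE_\beta\to\sQ^\beta:=\sQ_1^{\beta_1}\otimes\dots\otimes\sQ_c^{\beta_c}.
\]

For non-zero $f$ in the regular local ring $\sO_{X,A}$, let $j$ be its order and let $e^\beta$ be the largest monomial in its leading form. The rule
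\[
v(f)=(j,-\beta_c,\dots,-\beta_1)
\]
defines a valuation of $K$ with values in the lexicographically ordered group $\mathbb{Z}^{c+1}$. It dominates $\sO_{X,A}$ and has residue field $k(A)$. Indeed, if $v(f)=v(f')$, the residue of $f/f'$ is the ratio of the coefficients of $e^\beta$. By Proposition \ref{reduction},
\[
\trdeg_kF_v(R')\geq\dim A-r=\ka-c.
\]

Take $W$ as in \eqref{W}, and let $(j,\beta)$ correspond to the least value of $v$ on $W$. Every element of $W$ vanishes to order at least $j$ along $A$, so it defines a section of $\sL^{n_1}\otimes\Sym^j\sN^*_{A|X}$ on $A^\circ$. This section lies in the subbundle $\sL^{n_1}\otimes\sE_\beta$ at the generic point, and hence everywhere. We obtain a linear map
\[
W\to H^0(A^\circ,\sL^{n_1}\otimes\sQ^\beta).
\]
By Proposition \ref{universal}, the ratios of the sections in its image generate a field containing $F_v(R')$.
\end{proof}

\begin{cor}[Uniform Easy Addition]\label{easy}
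If $\sN_{A|X}$ is generically generated by global sections, then for every multiple $n_1\geq aD$ of $a$,
\[
\ka(X,\sL)\leq\iota(A,\sL^{n_1}|_A)+\codim_XA.
\]
\end{cor}
\begin{proof}
A choice of $c$ generically independent sections gives an injection $\sN^*_{A|X}\subset\sO_A^{\oplus c}$. Put $\sF_i=\sN^*_{A|X}\cap\sO_A^{\oplus i}$. Each $\sQ_i$ then injects into $\sO_A$, and so does $\sQ^\beta$.
\end{proof}

This proves Theorem \ref{intro subvar}. Blowing up gives an effective form of \cite[Theorem 0.2]{Kopp2}.

\begin{cor}
Suppose that $X$ and $A$ are smooth, that $\psi$ is a closed embedding, and that $A$ is cut out scheme-theoretically in $X$ by hypersurfaces of degree $e$. For every multiple $n_1\geq a(e+1)^{n-\ka+1}D$ of $a$ there is an integer $n_2\geq0$ such that
\[
h^0(A,\sL^{tn_1}|_A\otimes\Sym^{tn_2}\sN^*_{A|X})\geq\binom{t+\ka-1}{\ka-1}\quad\text{for all }t\geq1.
\]
If $A$ is not in the base locus of $|\sL^a|$, then $n_2$ can be chosen independently of $n_1$.
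\end{cor}
\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of $A$, with exceptional divisor $Y=\PP(\sN^*_{A|X})$, and let $H$ be the hyperplane class of $X$. The divisor $(e+1)\pi^*H-Y$ is very ample. Replacing it by $(e+1)\pi^*H$ one factor at a time, as in Proposition \ref{D bound}, shows that the mixed degree of $V$ for this embedding is at most $(e+1)^{n-\ka+1}D$. By Theorem \ref{main div}, some $\pi^*\sL^{n_1}(-n_2Y)|_Y$ has $\ka$ sections which satisfy no homogeneous polynomial relation. Their monomials of degree $t$ are linearly independent. The direct image on $A$ of the $t$th power of this sheaf is $\sL^{tn_1}|_A\otimes\Sym^{tn_2}\sN^*_{A|X}$.
\end{proof}

\subsection{Sharpness of the Bound}\ \\
\indent
The first two examples prove Theorem \ref{intro sharp}. Projective bundles parametrize rank one quotients.

\begin{exam}\label{exam ci}
Let $c\geq1$, $\ka\geq c+2$ and $d\geq1$. Let $Z\subset\PP^\ka$ be a smooth complete intersection of $c+1$ hypersurfaces of degree $d$. It has positive dimension, so it is irreducible. Its blow-up is a smooth subvariety $X_0\subset\PP^\ka\times\PP^c$, with exceptional divisor $E=Z\times\PP^c$ and $\sO(-E)=\sO(-d,1)$. Take $\sL=\sO(1,0)$ and $a=1$, and let $\psi$ be the embedding given by $\sO(1,1)=\sL^{d+1}(-E)$. Since $\dim Z\leq\ka-2$,
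\[
D=(\sL^{\ka-1}\cdot((d+1)\sL-E))=d+1.
\]
Choose a line in $\PP^c$ and let $A=Z\times\PP^1\subset E$. Then $A$ has codimension $c$ in $X_0$, and there is an exact sequence
\[
0\to\sO_A(-d,1)\to\sN^*_{A|X_0}\to\sO_A(0,-1)^{\oplus(c-1)}\to0.
\]
For the resulting filtration,
\[
\sL^{n_1}|_A\otimes\sQ^\beta=\sO_{Z\times\PP^1}(n_1-d\beta_1,\ \beta_1-\beta_2-\dots-\beta_c).
\]
This sheaf has Kodaira-Iitaka dimension $\ka-c=\dim A$ only if both entries are positive. That forces $\beta_1\geq1$ and $n_1\geq d+1=D$. So the bound in Theorem \ref{main subvar} is attained in every codimension. For $c=1$ we have $A=E$, and \eqref{kopp} fails on $E$ for all $n_1<D$.
\end{exam}

\begin{exam}\label{exam all}
Keep the notation of Example \ref{exam ci}, with $c=1$, and put $r=n-\ka$. If $a=1$, let $X=X_0\times\PP^r$ and let $\sL$ be the pull-back of $\sO(1,0)$. If $a>1$ and $r\geq3$, let $\eta$ be the line bundle of bidegree $(1,-1)$ on $\PP^1\times\PP^1$. On $X_0\times\PP^1\times\PP^1$ put
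\[
\sE=\eta\oplus(\sO_{X_0}(1,0)\otimes\eta^{1-a}),\qquad\text{so that}\qquad
\Sym^m\sE=\bigoplus_{i=0}^m\sO_{X_0}(i,0)\otimes\eta^{m-ai}.
\]
Let $X=\PP(\sE)\times\PP^{r-3}$ and let $\sL$ be the pull-back of $\sO_{\PP(\sE)}(1)$. In both cases let $Y$ be the inverse image of $E$, which is a smooth prime divisor.

The sheaf $\eta^j$ has no non-zero sections for $j\neq0$. It follows that $\sL^m$ and $\sL^m(-jY)|_Y$ have no non-zero sections unless $a$ divides $m$. When $a$ divides $m$,
\begin{align*}
H^0(X,\sL^m)&=H^0(\PP^\ka,\sO(m/a)),\\
H^0(Y,\sL^m(-jY)|_Y)&=H^0(Z\times\PP^1,\sO(m/a-dj,\ j)).
\end{align*}
Thus $\ka(X,\sL)=\iota(X,\sL^a)=\ka$, and $\varphi$ is the composition $X\to X_0\to\PP^\ka$.

Choose a basis $h_0,\dots,h_p$ of $H^0(X_0,\sO(1,1))$ such that $h_0$ is a product of two linear forms and does not vanish identically on $E$. Then $X$ contains an open set $\{h_0\neq0\}\times\mathbb{A}^r$ which meets $Y$. With coordinates $t_1,\dots,t_r$ on $\mathbb{A}^r$, the map
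\[
\psi=(h_0:\dots:h_p:h_0t_1:\dots:h_0t_r)
\]
is an immersion on this set. The variety $\Gamma$ is a birational image of the bundle $\PP(\sO(1,1)\oplus\sO^{\oplus r})$ over $X_0$, on which $h$ is the tautological class. The direct image of $h^{r+1}$ on $X_0$ is $c_1(\sO(1,1))$, so again $D=d+1$.

The formula for the sections on $Y$ shows that $\iota(Y,\sL^{n_1}(-n_2Y)|_Y)\geq\ka-1$ requires $n_2\geq1$ and $n_1/a-dn_2\geq1$. Hence it requires $n_1\geq aD$. Similarly, \eqref{kopp} requires $n_2\geq1$ and $n_1>adn_2$, and hence $n_1\geq aD-a+1$.
\end{exam}

\begin{exam}\label{exam a}
We show that $n_1$ in \eqref{kopp} can be unbounded within one smooth projective family. Let $T$ be a complex elliptic curve, let $\eta\in\Pic^0(T)$ have infinite order, and fix $\ka\geq2$. For $a\geq2$ put
\[
X=\PP(\sO\oplus\eta^{1-a}\oplus\eta^{\oplus\ka}),\qquad\sL=\sO_X(1).
\]
Let $x_0,x_1,y_1,\dots,y_\ka$ be the fiber coordinates, and let $Y=\{x_1=0\}$. As $a$ varies, the triples $(X,Y,\sL)$ all belong to one family over $\Pic^0(T)\times\Pic^0(T)$.

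The space $H^0(X,\sL^m)$ has as a basis the monomials $x_0^{m-aj}x_1^jy^\gamma$ with $0\leq aj\leq m$ and $|\gamma|=(a-1)j$. So $\ka(X,\sL)=\ka$, and $Y$ is not in the base locus of $|\sL|$. Since $\sO(Y)=\sL\otimes\eta^{a-1}$, the space $H^0(Y,\sL^m(-jY)|_Y)$ has as a basis the monomials $x_0^{m-aj}y^\gamma$ with $|\gamma|=(a-1)j$. It is one dimensional for $j=0$, and zero for $m<aj$. Therefore \eqref{kopp} forces $n_1\geq a$.
\end{exam}

\section{Effective Inequalities on Pairs of Subvarieties}\label{pairs}
\subsection{Inequality for a Subvariety Moving in a Family}\ \\
\indent
In this section $X\subset\PP^N$ is a projective variety of dimension $n$, not necessarily normal, with hyperplane class $H$. Let $\sL$ be an invertible sheaf with $\ka=\ka(X,\sL)=\iota(X,\sL^a)\geq0$, and let $\varphi$ be the map given by $|\sL^a|$. Choose an integer $\delta\geq1$ such that $\delta H-a\sL$ is nef. For a subvariety $A$ put
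\[
m(A)=\begin{cases}a\,\delta^{\ka-1}\deg A&\text{if }\ka\geq1,\\ a&\text{if }\ka=0.\end{cases}
\]

\begin{defn}[Deformation]\label{deformation}
A closed subset $A'\subset X$ is a \textit{deformation} of a closed subvariety $A$ if there are a smooth connected curve $T$ and a closed subvariety $\sA\subset X\times T$ dominating $T$, such that one fiber has fundamental cycle $[A]$ and some fiber has support $A'$.
\end{defn}

\begin{note}
Suppose, as in \cite[Theorem 0.3]{Kopp2}, that $[A]$ belongs to a well defined family of cycles over a variety in characteristic $0$ \cite[I.3.10]{Koll}. The support of any other member is then a deformation of $A$. To see this, join the two parameters by an irreducible curve which meets the flat locus, normalize the curve, and take the reduced closure of the generic fiber over it. This closure is irreducible because the cycle $[A]$ is prime.
\end{note}

\begin{prop}\label{special}
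Let $A$ be normal, and let $A'_1$ be a component of a deformation of $A$ which is not contained in the base locus of $|\sL^a|$. For every multiple $m\geq m(A)$ of $a$,
\[
\dim\varphi(A'_1)\leq\iota(A,\sL^m|_A).
\]
\end{prop}
\begin{proof}
Let $\sA\to T$ be as in Definition \ref{deformation}, with fiber cycle $[A]$ over $0\in T$, and let $t$ be a local parameter at $0$. The generic fiber $\sA_{k'}$ is a projective variety over $k'=k(T)$ with the same dimension and degree as $A$. Let $V'\neq0$ be the $k'$-span of the restrictions to $\sA_{k'}$ of the sections of $\sL^a$. Let $b=\iota(V')\leq\ka$, computed over $k'$. The closure of the image of $\sA$ in $\PP^M\times T$ is irreducible of dimension $b+1$ and dominates $T$. Its fibers have dimension $b$, so $\dim\varphi(A'_1)\leq b$.

The fiber of $\sA$ over $0$ is generically reduced, so $\sO_{\sA,A}$ is a discrete valuation ring with uniformizer $t$. Let $v$ be its valuation. The reduced fiber over $0$ of the normalization of $\sA$ is finite and birational over $A$, and hence is isomorphic to $A$. A section of $\sL^m$ on $\sA_{k'}$ with non-negative value has no pole near this fiber of the normalization. It therefore restricts to a section of $\sL^m|_A$.

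If $b=0$, take a non-zero $s\in V'$ and multiply $s^{m/a}$ by a power of $t$ so that its value is $0$. This gives a non-zero section of $\sL^m|_A$.

If $b\geq1$, apply Proposition \ref{resultant} over $k'$ to $\sA_{k'}\subset\PP^N_{k'}$ and $V'$. By Proposition \ref{D bound}, the mixed degree $D'$ satisfies
\[
D'\leq\delta^{b-1}\deg A\leq m/a.
\]
Multiply the resulting form $R$ by $s^{\,m/a-D'}$ and by a power of $t$, so that the least value of its coefficients is $0$. The coefficients then restrict to sections of $\sL^m|_A$ whose ratios generate $F_v(R)$ over $k'_v=k$. The reduction $\overline\xi$ is the generic point of $A\subset\PP^N$, so Proposition \ref{reduction} gives
\[
\trdeg_kF_v(R)\geq\dim A-(\dim A-b)=b.\qedhere
\]
\end{proof}

\subsection{Inequality for Two Subvarieties Whose Deformations Meet Properly}

\begin{thm}\label{main pair}
Let $A,B\subset X$ be normal closed subvarieties. Suppose that every closed point $x$ of some dense open subset of $X$ lies on deformations $A'$ of $A$ and $B'$ of $B$ with
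\[
\dim_x(A'\cap B')=\dim A+\dim B-n.
\]
Then for every multiple $m\geq\max\{m(A),m(B)\}$ of $a$,
\[
\ka(X,\sL)\leq\iota(A,\sL^m|_A)+\iota(B,\sL^m|_B).
\]
\end{thm}
\begin{proof}
Shrink the open set so that $|\sL^a|$ has no base points on it and the fibers of $\varphi$ on it have pure dimension $n-\ka$. Let $F$ be one of these fibers with its reduced structure, and let $x$ be a smooth closed point of $F$. Choose $A'$ and $B'$ for this point, and components $A'_1$ and $B'_1$ through $x$. By the theorem on fiber dimensions,
\[
\dim_x(A'_1\cap F)\geq\dim A-\dim\varphi(A'_1),
\]
and likewise for $B'_1$. Intersecting these two sets inside $F$, which is smooth at $x$, we find
\begin{align*}
\dim A+\dim B-n&\geq\dim_x(A'_1\cap B'_1\cap F)\\
&\geq\dim A-\dim\varphi(A'_1)+\dim B-\dim\varphi(B'_1)-(n-\ka).
\end{align*}
So $\ka\leq\dim\varphi(A'_1)+\dim\varphi(B'_1)$, and Proposition \ref{special} finishes the proof.
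\end{proof}

Kopp showed that it is not enough for $A$ and $B$ to move in covering families and to meet properly somewhere. In his example they meet in the base locus of $\sL$. He asks at the end of \cite{Kopp2} whether the inequality can also fail when they meet at a point where $\varphi$ is defined but not smooth. It can.

\begin{exam}
Let $X\subset\PP^3\times\PP^2$ be the smooth fourfold
\[
x_1y_1+x_2y_2+x_3y_3=0,
\]
where the coordinates are $(x_0:\dots:x_3)$ and $(y_1:y_2:y_3)$. The sheaf $\sL=\sO(1,0)$ is globally generated and $\ka(X,\sL)=3$. For $p\in\PP^2$, let $A_p\cong\PP^1\times\PP^1$ be the set where $(x_1,x_2,x_3)$ is a multiple of $p$ and $\sum p_iy_i=0$. These surfaces form a smooth family covering $X$. For $p\neq q$, the surfaces $A_p$ and $A_q$ meet in a single point, lying over $(1:0:0:0)$, so they meet properly. Nevertheless,
\[
\ka(A_p,\sL|_{A_p})+\ka(A_q,\sL|_{A_q})=2<3=\ka(X,\sL).
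\]
\end{exam}

\end{document}
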